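\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Completely regular codes in the Johnson graphs $J(n,w)$ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}

\begin{document}

\maketitle

\begin{abstract}
For every $w$ and all sufficiently large $n$, we classify the completely regular codes of covering radius at least 3 in the Johnson graph $J(n,w)$, and characterise those of covering radius 2 in terms of designs. Outside three elementary families, every completely regular code has covering radius at most 2 and strength at least $w-3$. The only error-correcting ones are the Steiner systems $S(w-2,w,n)$.
\end{abstract}

\section{Introduction}

Delsarte \cite{D} introduced completely regular codes as a generalisation of perfect codes. He asked which of them exist in the Johnson graphs, and conjectured that none is a non-trivial perfect code. A proof of this conjecture has recently been given by Etzion, Zhang and Zhong \cite{EZZ}. The wider problem of describing the completely regular codes in $J(n,w)$, studied systematically by Martin \cite{M94,M98}, remains open. It contains the problem of describing the equitable 2-partitions, whose cells are the completely regular codes of covering radius 1.

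The known classification results concern codes of small strength, where a code is viewed as a design. Meyerowitz \cite{Mey} found the codes of strength 0. For strength 1, Martin \cite{M94} treated minimum distance at least 2. Covering radius 1 was settled, apart from a few small graphs, by Gavrilyuk and Goryainov \cite{GG}, by Evans, Gavrilyuk, Goryainov and Vorob'ev \cite{EGGV}, and by Vorob'ev \cite{V}. Mogilnykh and Vorob'ev \cite{MV} treated covering radius $w-1$, and all codes of strength 1 in $J(n,4)$ except for one set of eigenvalues.

In this paper we make no assumption on the strength or the minimum distance, and instead take $n$ large in terms of $w$. We show that a completely regular code of covering radius at least 3 comes from a subset, from a partition into two halves, or from a perfect matching of the ground set. The remaining codes of covering radius 2 correspond exactly to two kinds of designs (Theorem \ref{thm:main}). Outside the three elementary families, every completely regular code has strength at least $w-3$ (Theorem \ref{thm:strength}). It also follows that the completely regular codes of minimum distance at least 3 are precisely the Steiner systems $S(w-2,w,n)$ (Corollary \ref{cor:error}). The proof uses Ramsey's theorem, and we do not estimate how large $n$ has to be.

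Section \ref{sec:prelim} fixes notation, and Section \ref{sec:known} describes the codes that occur. In Section \ref{sec:local} we prove a local version of a theorem of Mogilnykh and Vorob'ev \cite{MV} on cliques, and two lemmas that bound the degree of a function from below. Ramsey theory has been applied to Boolean functions of low degree by Filmus \cite{F} and Ihringer \cite{I}; here the degree may be as large as $w-2$. In Section \ref{sec:large} we apply these tools to sequences of codes with $n\to\infty$, and in Section \ref{sec:class} we deduce the classification.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the facts we need on Johnson graphs and completely regular codes.

Let $w\geq2$ and $n\geq 2w$. The vertices of the \emph{Johnson graph} $J(n,w)$ are the $w$-subsets of $[n]=\{1,\dots,n\}$, two being adjacent when they share $w-1$ points. We write $T+v$ and $T-v$ for adding and deleting a point, and $\chi_G$ for the characteristic function of a family $G$. A \emph{row} is a $(w-1)$-subset of $[n]$, and the rows of a vertex $x$ are the sets $x-a$ with $a\in x$. Each row lies in $N:=n-w+1$ vertices, and these form a clique. The eigenvalues of $J(n,w)$ are
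$$
\lambda_i=w(n-w)-i(n+1-i),\qquad 0\leq i\leq w.
$$
In particular $\lambda_w=-w$.

Let $V_i(k)$ be the $i$th eigenspace of $J(n,k)$; we omit $k$ when it is clear. For a function $g$ on $(k-1)$-sets put $Ug(x)=\sum_{a\in x}g(x-a)$, and let $D$ be the transpose of $U$. If $\mathcal A$ is the adjacency matrix of $J(n,k)$, then on functions of $k$-sets
$$
UD=\mathcal A+kI,\qquad DU=\mathcal A+(n-k)I.
$$
A function on $k$-sets has \emph{degree} at most $d$ if it is a linear combination of the characteristic functions of the families $\{x:S\subseteq x\}$ with $|S|\leq d$. Restriction to the $k$-subsets of a smaller ground set does not increase the degree. The following facts are standard (see \cite[Section 4.2]{D} and \cite[Chapter 6]{GM}). We will also apply them with $[n]$ replaced by a subset.

\begin{lemma}\label{lem:basic}
Let $n\geq2k$.
\begin{enumerate}
\item The map $U$ from functions on $(k-1)$-sets to functions on $k$-sets is injective, and maps $V_i(k-1)$ onto $V_i(k)$ for $i<k$.
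\item The functions of degree at most $d$ form the space $V_0+\dots+V_d$. Hence $Ug$ and $g$ have the same degree.
\item A family $G$ of $k$-sets is a $t$-design if and only if $\chi_G$ is orthogonal to $V_1,\dots,V_t$.
\item If $h\in V_i(i)$ and $F(x)=\sum_{S\subseteq x,\,|S|=i}h(S)$ for $|x|=k$, then $\|F\|^2=\binom{n-2i}{k-i}\|h\|^2$.
\end{enumerate}
\end{lemma}

A \emph{code} $C$ is a non-empty proper set of vertices. The \emph{level} of a vertex is its distance from $C$, the set of vertices of level $l$ is $C_l$, and the largest level $\rho$ is the \emph{covering radius}. The code is \emph{completely regular} if $\{C_0,\dots,C_\rho\}$ is equitable. This means that there are numbers $b_l,c_l$ such that every vertex of $C_l$ has $b_l$ neighbours in $C_{l+1}$ and $c_l$ neighbours in $C_{l-1}$. In this case the \emph{opposite code} $C_\rho$ is completely regular, with the same cells in reverse order.

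Let $C$ be completely regular. The space $W$ of functions that depend only on the level is invariant under $\mathcal A$. For $f\in W$ we write $f(l)$ for the value of $f$ on $C_l$. The quotient matrix $P$, which describes the action of $\mathcal A$ on $W$, is tridiagonal with positive entries next to the diagonal. It therefore has distinct eigenvalues $\lambda_0,\lambda_{i_1},\dots,\lambda_{i_\rho}$, where $0<i_1<\dots<i_\rho$. We put
$$
E(C)=\{i_1,\dots,i_\rho\}.
$$
An eigenfunction $f\in W$ has $f(0)\neq0$, and if its eigenvalue is not $\lambda_0$ then $f(1)\neq f(0)$. By Lemma \ref{lem:basic}, the \emph{strength} of $C$, which is the largest $t$ such that $C$ is a $t$-design, equals $i_1-1$.

\begin{thm}[Meyerowitz \cite{Mey}]\label{thm:mey}
A completely regular code of strength $0$ in $J(n,w)$ is of the form $\{x:x\subseteq A\}$ or $\{x:A\subseteq x\}$ for some $A\subseteq[n]$.
\end{thm}

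\section{Known completely regular codes in $J(n,w)$}\label{sec:known}

We begin with three elementary types of codes (see \cite{Mey,M94,GP}).
\begin{enumerate}[(I)]
\item The $w$-subsets of a set $A$, where $w\leq|A|<n$.
\item The $w$-sets contained in $A$ or in $[n]\setminus A$, where $|A|=n/2$.
\item The $w$-sets containing no pair of a fixed perfect matching of $[n]$.
\end{enumerate}
The level of $x$ is, respectively, $|x\setminus A|$, the smaller of $|x\cap A|$ and $|x\setminus A|$, and the number of matched pairs in $x$. In each case the cells are the orbits of a permutation group on $[n]$, so the code is completely regular. By Theorem \ref{thm:mey}, if $1\in E(C)$ then $C$ or its opposite is of type (I).

The next two types put several known examples in a general form.
\begin{enumerate}[(I)]
\setcounter{enumi}{3}
\item The $w$-sets containing no block of a Steiner system $S(w-3,w-2,n)$, where $w\geq6$ is even and the number of blocks in a $w$-set takes exactly the values $0$, $1$ and $w/2$.
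\item The $w$-sets containing no block of a simple $(w-2)$-$(n,w-1,\lambda)$ design, where the number of blocks in a $w$-set takes exactly three values $0$, $m$ and $w$.
\end{enumerate}
Mogilnykh \cite{Mog} constructed codes of type (IV) with $w=6$ from the planes of binary affine spaces. For type (V), we can take the $(w-1)$-subsets of the blocks of a Steiner system $S(w-2,K,n)$, where $K\geq w\geq3$ and $n$ is large. Here $m=1$, and by Keevash \cite{K} there are infinitely many such systems for each $w$ and $K$. The designs in (V) with $w=4$ and $m=2$ are regular two-graphs.

\begin{lemma}\label{lem:construct}
Let $G$ be a family of rows with $\chi_G\in V_0+V_i$, where $1\leq i<w$. Suppose that the number of members of $G$ in a vertex takes exactly three values $0$, $m$ and $w$. Then the vertices containing no member of $G$ form a completely regular code $C$ with $\rho=2$ and $E(C)=\{i,w\}$.
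\end{lemma}
\begin{proof}
Let $C_0,C_1,C_2$ consist of the vertices containing $0,m,w$ members of $G$. A row $R\notin G$ lies only in vertices of $C_0\cup C_1$, and if $s$ of these are in $C_1$ then $DU\chi_G(R)=ms$. A row $R\in G$ lies only in vertices of $C_1\cup C_2$, and if $s$ of these are in $C_2$ then $DU\chi_G(R)=mN+(w-m)s$. But $DU\chi_G$ is a linear combination of $1$ and $\chi_G$. So the number of vertices of each cell containing $R$ depends only on whether $R\in G$, and the partition is equitable. There are no edges between $C_0$ and $C_2$, so it is the distance partition of $C_0$.

The function $U\chi_G\in W$ is not constant, which gives $i\in E(C)$. The map $D$ sends the 3-dimensional space $W$ into the span of $1$ and $\chi_G$. It therefore has a kernel on $W$, which gives $w\in E(C)$.
\end{proof}

For type (V) we apply the lemma to the design itself, with $i=w-1$. For type (IV), let $\mathcal B$ be the set of blocks and let $G$ consist of the rows containing a block. A row contains at most one block, so $\chi_G=U\chi_{\mathcal B}$, and the lemma applies with $i=w-2$ and $m=2$. Thus the codes of all five types are completely regular.

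\section{Local structure of completely regular codes}\label{sec:local}

Let $C$ be a completely regular code. The vertices containing a given row have at most two levels, and these are consecutive. A row of a vertex $x\in C_l$ is a \emph{down row} of $x$ if it lies in a vertex of level $l-1$, and an \emph{up row} of $x$ if it lies in a vertex of level $l+1$. No row of $x$ is both.

\subsection{Balanced rows}

Part 1 of the next lemma is due to Mogilnykh and Vorob'ev \cite[Theorem 3]{MV}. Part 2 is a local version that needs no assumption on the eigenvalues.

\begin{lemma}\label{lem:balanced}
There are numbers $p_0,\dots,p_{\rho-1}$, strictly between $0$ and $N$, with the following properties. Call a row \emph{balanced} if, for some $l$, it lies in exactly $p_l$ vertices of level $l+1$ and $N-p_l$ vertices of level $l$.
\begin{enumerate}
\item If $w\in E(C)$, then every row is balanced.
\item If $X\subseteq[n]$ has at least $2w$ points and contains no vertex of level $\rho$, then every row contained in $X$ is balanced.
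\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $P+wI$ is conjugate, by a diagonal matrix, to a positive semidefinite symmetric tridiagonal matrix. Its leading principal minors $\Delta_1,\dots,\Delta_\rho$ are positive. Otherwise a null vector of a proper leading submatrix, extended by zeros, would be a null vector of the whole matrix with last entry $0$. This is impossible, because the entries next to the diagonal are non-zero.

Define $f\in W$ by $f(0)=1$ and $f(l)=(-1)^l\Delta_l/(b_0\cdots b_{l-1})$. By the recurrence for the minors, the function $UDf=(\mathcal A+wI)f$ vanishes outside $C_\rho$. This condition determines $f$ up to a scalar, so if $w\in E(C)$ then $UDf$ vanishes everywhere. As $U$ is injective, $Df(R)=0$ for every row $R$ in part 1, and for every row $R\subseteq X$ in part 2.

The values $f(l)$ alternate in sign. So a row with $Df(R)=0$ lies in vertices of two levels $l$ and $l+1$, and the number of those of level $l+1$ is
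\[
p_l:=\frac{N|f(l)|}{|f(l)|+|f(l+1)|}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:top}
If $E(C)=\{w-1,w\}$, then $C$ is of type (V).
\end{cor}
\begin{proof}
Let $G$ consist of the rows that lie in a vertex of level 2. Every row is balanced, so vertices of levels $0,1,2$ contain $0,m,w$ members of $G$, where $m=b_1/p_1$. A vertex of level 1 has both an up row and a down row, so $0<m<w$. Now $U\chi_G$ lies in $W$ and has degree less than $w$, so it lies in $V_0+V_{w-1}$. By Lemma \ref{lem:basic}, $G$ is a $(w-2)$-design.
\end{proof}

\subsection{Families of full degree}

Given disjoint sets $A_1,\dots,A_t$, the \emph{profile} of a subset $Z$ of their union is the vector $(|Z\cap A_1|,\dots,|Z\cap A_t|)$. The proof of the next lemma iterates the partial differences used in \cite{EGGV,V}.

\begin{lemma}\label{lem:degree}
Let $t\geq2$ and $|A_1|,|A_2|\geq2k$. Let $g\geq0$ be a non-zero function on the $k$-subsets of $A_1\cup\dots\cup A_t$. If all sets in the support of $g$ have the same profile, then $g$ has degree $k$.
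\end{lemma}
\begin{proof}
Take $Z=\{z_1,\dots,z_k\}$ with $g(Z)>0$. Choose distinct points $z_1',\dots,z_k'$ outside $Z$, with $z_j'\in A_2$ if $z_j\in A_1$, and $z_j'\in A_1$ otherwise. For $J\subseteq[k]$, obtain $Z_J$ from $Z$ by replacing $z_j$ with $z_j'$ for each $j\in J$. If $g$ had degree less than $k$, we would have
$$
\sum_{J\subseteq[k]}(-1)^{|J|}g(Z_J)=0,
$$
because a set of fewer than $k$ points misses one of the pairs $\{z_j,z_j'\}$. Each replacement changes the number of points in $A_1$ by $\pm1$, so $g(Z_J)=0$ when $|J|$ is odd. Hence the sum is at least $g(Z)>0$.
\end{proof}

Families of $k$-sets in which every $(k+1)$-set contains $0$ or $2$ members go back to Frankl and F\"uredi \cite{FF}. We need the following property of dense families of a similar kind.

\begin{lemma}\label{lem:partite}
Let $1\leq m\leq k$ and $\varepsilon>0$, and let the set $X$ be sufficiently large in terms of $k$ and $\varepsilon$. Let $G$ be a family of at least $\varepsilon\binom{|X|}{k}$ subsets of $X$ of size $k$, such that every $(k+1)$-subset of $X$ contains $0$ or $m$ members of $G$. Then $k=t(m-1)$ for some integer $t\geq2$. Moreover, there are disjoint sets $A_1,\dots,A_t\subseteq X$ of size $2k+2$ such that the members of $G$ in their union are exactly the sets of profile $(m-1,\dots,m-1)$.
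\end{lemma}
\begin{proof}
By a theorem of Erd\H{o}s \cite{E}, a family of $k$-sets of density at least $\varepsilon$ on a large enough set contains a complete $k$-partite family with parts of any prescribed size. By the product Ramsey theorem \cite{GRS}, applied to each profile in turn, we can shrink the parts to sets $B_1,\dots,B_k$ of size $2k+2$ on whose union membership in $G$ depends only on the profile. Let $\mathcal P$ be the set of profiles of members of $G$ in this union. It contains $(1,\dots,1)$. Writing $e_s$ for the unit vectors, every profile $\beta$ of a $(k+1)$-set satisfies
\begin{equation}\label{eq:profile}
\sum_{s:\ \beta-e_s\in\mathcal P}\beta_s\in\{0,m\}.
\end{equation}
Taking $\beta=\alpha+e_s$ shows that $\alpha_s\leq m-1$ for all $\alpha\in\mathcal P$ and all $s$.

Choose $\alpha\in\mathcal P$ with $\sum_s\alpha_s^2$ as large as possible. Suppose that some entry of $\alpha$ lies between $1$ and $m-2$, and let $\alpha_s$ be the largest such entry. For $\beta=\alpha+e_s$, the sum in \eqref{eq:profile} contains the term $\alpha_s+1<m$. So it contains another term $\alpha_r$, and $1\leq\alpha_r\leq m-\alpha_s-1\leq m-2$. Hence $\alpha_r\leq\alpha_s$, and the profile $\alpha+e_s-e_r\in\mathcal P$ has a larger sum of squares, a contradiction.

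Thus all non-zero entries of $\alpha$ equal $m-1$. If there are $t$ of them, then $k=t(m-1)$, and $t\geq2$ because $m\leq k$. Let $A_1,\dots,A_t$ be the corresponding parts. A profile in $\mathcal P$ supported on these parts has sum $t(m-1)$ and entries at most $m-1$, so it equals $\alpha$.
\end{proof}

\section{Local structure for large $n$}\label{sec:large}

Throughout this section $w$ is fixed, and we consider a sequence of completely regular codes $C$ in $J(n,w)$ with $n\to\infty$, satisfying
\begin{equation}\label{eq:assume}
\rho\geq2,\qquad 2\leq i_1\leq w-2.
\end{equation}
In particular $w\geq4$. We will show that, along a subsequence, $C$ or its opposite is of type (II), (III) or (IV).

Passing to a subsequence, we assume that $E(C)$ is constant, and that the numbers $b_l/n$, $c_l/n$ and the densities $|C_l|/\binom nw$ converge. All statements below are for sufficiently large $n$ in the sequence.

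\begin{lemma}\label{lem:H}
After passing to a subsequence, and to the opposite codes if necessary, the density of $C_0$ has a positive limit, and there are sets $H\subseteq[n]$ with $|H|\to\infty$ all of whose $w$-subsets lie in $C_0$.
\end{lemma}
\begin{proof}
Colour each vertex by its level, and each row by the set of levels of the vertices containing it. Fix $L\geq w$, and call an $L$-set homogeneous if both colourings are constant on its subsets. A vertex in a homogeneous set cannot have both an up row and a down row, so its level is $0$ or $\rho$.

By Ramsey's theorem there is an $M$ such that every $M$-set contains a homogeneous $L$-set. So the proportion of $L$-sets that are homogeneous is at least $1/\binom ML$. On the other hand, the proportion of $L$-sets containing a vertex from a cell of limiting density $0$ tends to $0$. Hence for large $n$ some homogeneous $L$-set has its vertices in a cell of positive limiting density. As $L$ is arbitrary, the result follows.
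\end{proof}

We now consider two cases, according to whether $b_0/n$ tends to $0$.

\subsection{The case $b_0=o(n)$}

For $|T|\leq w$, let $\varphi(T)$ be the least level of a vertex containing $T$.

\begin{lemma}\label{lem:generic}
If $|T|<w$ and $v\notin T$, then $\varphi(T)\leq\varphi(T+v)\leq\varphi(T)+1$. For all but at most $b_0$ such points $v$ we have $\varphi(T+v)=\varphi(T)$.
\end{lemma}
\begin{proof}
We first recall why $b_{l+1}\leq b_l$. Let $x\in C_l$ and $y=x-a+v\in C_{l+1}$. A neighbour $y-a'+v'$ of $y$ in $C_{l+2}$ is at distance 2 from $x$, so the common neighbour $x-a'+v'$ lies in $C_{l+1}$. This correspondence is injective.

Now take a vertex $x\supseteq T$ of level $l=\varphi(T)$, and a row $R$ of $x$ containing $T$. If $v\in R$, then $\varphi(T+v)=l$. If $v\notin R$, then $R+v$ has level $l$ or $l+1$, and the latter happens for at most $b_l\leq b_0$ points $v$.
\end{proof}

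Since $b_0=o(n)$, for each $T$ with $|T|<w$ there is a point $v\notin T$ such that $\varphi(T'+v)=\varphi(T')$ for all $T'\subseteq T$. Repeating this, we can extend $T$ to a set $T\cup Y$ of any size up to $w$, where $Y\cap T=\emptyset$ and $\varphi(T'\cup Y)=\varphi(T')$ for all $T'\subseteq T$. We call this a \emph{generic extension} of $T$.

An \emph{$l$-core} is a set that is minimal subject to $\varphi=l$. Put $r_l=\lim c_l/n$.

\begin{lemma}\label{lem:core}
Every set $Z$ with $\varphi(Z)=l$ contains a unique $l$-core, and this has $r_l$ points. Moreover, $r_l=i_l$ for $1\leq l\leq\rho$.
\end{lemma}
\begin{proof}
A down row of a vertex $x\in C_l$ lies in $n-o(n)$ vertices of level $l-1$, by Lemma \ref{lem:generic}. So $x$ has exactly $r_l$ down rows. In other words, the set $K(x)=\{a\in x:\varphi(x-a)<l\}$ has $r_l$ points.

Every $l$-core $T\subseteq x$ contains $K(x)$. If $x$ is a generic extension of $T$, then $K(x)=T$. Thus every $l$-core has $r_l$ points, and $K(x)$ is the only $l$-core in any vertex $x\in C_l$. The first statement follows by placing $Z$ in a vertex of level $l$.

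Deleting a point from an $(l+1)$-core leaves a set that contains an $l$-core, so $0=r_0<r_1<\dots<r_\rho$. The matrix $(\lambda_0I-P)/n$ converges to a triangular matrix with diagonal $r_0,\dots,r_\rho$, and its eigenvalues converge to $0,i_1,\dots,i_\rho$. This proves the second statement.
\end{proof}

We call the 1-cores \emph{circuits}, and write $\tau=r_1$ for their size. By \eqref{eq:assume} we have $2\leq\tau\leq w-2$. The codewords are the vertices that contain no circuit, and a set containing two circuits has $\varphi\geq2$.

\begin{lemma}\label{lem:circuit}
The circuits have the following properties.
\begin{enumerate}
\item If $\varphi(Z)=2$, then the union of any two distinct circuits in $Z$ has $r_2$ points.
\item Every $(\tau-1)$-set lies in the same positive number of circuits.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $K$ be the 2-core of $Z$, and let $T\subseteq Z$ be a circuit. As $r_2>\tau$, there is a point $a\in K\setminus T$. By the uniqueness of $K$ we have $\varphi(Z-a)=1$, so $T$ is the only circuit in $Z-a$. But $K-a$ contains a circuit, and so $T\subseteq K$. The union of two distinct circuits in $Z$ is therefore a subset of $K$ with $\varphi=2$, and it equals $K$.

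2. Let $d(S)$ be the number of circuits containing a $(\tau-1)$-set $S$, and let $x\in C_0$. Each neighbour of $x$ in $C_1$ contains exactly one circuit, and this circuit has $\tau-1$ points in $x$. Conversely, each such circuit lies in $w-\tau+1$ neighbours of $x$. Hence
\begin{equation}\label{eq:design}
(w-\tau+1)\sum_{S\subseteq x}d(S)=b_0.
\end{equation}
Every $(\tau-1)$-set $S$ lies in a codeword, so $d(S)\leq b_0=o(n)$. We can therefore extend any given $S$, one point at a time, to a set $X$ of $2w$ points containing no circuit. Equation \eqref{eq:design} holds for all vertices in $X$. By the injectivity of $U$, its only solution on $X$ is the constant one, and this constant is positive and independent of $X$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $b_0=o(n)$, then $C$ is of type (III) or (IV).
\end{lemma}
\begin{proof}
Let $s\in\{2,3\}$, and suppose that $s\leq\tau$ and $\tau+s\leq w$. Let $Z$ be a generic extension of a circuit $T$ by $s-1$ points. Then $T$ is the only circuit in $Z$. The $s-1$ new points, together with $\tau-s$ points of $T$, form a $(\tau-1)$-set $S$. By Lemma \ref{lem:circuit} there is a circuit $T'=S+y$, and $y\notin Z$ because $T'\neq T$. The set $Z+y=T\cup T'$ has $\tau+s$ points. It has $\varphi=2$, since it contains two circuits and $\varphi(Z)=1$. So $r_2=\tau+s$.

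The choice $s=2$ is always allowed, which gives $r_2=\tau+2$. Hence $s=3$ is not allowed, and so $\tau=2$ or $\tau=w-2$. Two circuits sharing $\tau-1$ points would have a union with $\varphi=2$ and only $\tau+1$ points, which is impossible. So the circuits form a Steiner system $S(\tau-1,\tau,n)$.

If $\tau=2$, this is a perfect matching and $C$ is of type (III). Otherwise $\tau=w-2\geq3$ and $r_2=w$, so $\rho=2$. A vertex of level 2 is then a 2-core, and each of its $w$ rows contains exactly one circuit. Each of its circuits lies in two of its rows, so it contains $w/2$ circuits. Thus $C$ is of type (IV).
\end{proof}

\subsection{The case $\lim b_0/n>0$}

Put $p=p_0$. By Lemma \ref{lem:balanced} the rows contained in $H$ are balanced, so $b_0=wp$. We also have $c_1=b_0|C_0|/|C_1|$, and $C_0$ has positive limiting density. So there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:dense}
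p\geq\varepsilon n,\qquad c_1\geq\varepsilon n.
\end{equation}

\begin{lemma}\label{lem:onerow}
We have $c_1=N-p$ and $b_1=(w-1)p_1$.
\end{lemma}
\begin{proof}
For each row $R\subseteq H$ there are $p$ points $v$ with $R+v\in C_1$, and all of them are outside $H$. So we can fix $v\notin H$ such that $R+v\in C_1$ for a proportion at least $\varepsilon$ of the rows $R\subseteq H$.

The vertices in $H+v$ have level $0$ or $1$. Since $\rho\geq2$, all rows in $H+v$ are balanced. Hence a vertex of level 1 in $H+v$ has $m=b_1/p_1$ up rows and $w-m=c_1/(N-p)$ down rows, where $1\leq m\leq w-1$. We must show that $m=w-1$. Suppose that $m\leq w-2$.

Let $g$ be the characteristic function of the rows that lie in a vertex of level 2. It vanishes on the rows in $H$, and $Ug=m\chi_{C_1}$ on the vertices in $H+v$. Let $G$ consist of the $(w-2)$-sets $Z\subseteq H$ with $g(Z+v)=1$. A row $R\subseteq H$ contains $m$ members of $G$ if $R+v\in C_1$, and none otherwise. In particular $G$ has density at least $\varepsilon/w$.

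Let $A_1,\dots,A_t$ be given by Lemma \ref{lem:partite} with $k=w-2$, and let $X$ be the union of the parts $A_1,\dots,A_t,\{v\}$. On the rows in $X$, the function $g$ is non-zero and supported on a single profile. By Lemma \ref{lem:degree} it has degree $w-1$ on $X$, and so does $Ug$.

Now let $f\in W$ be an eigenfunction with eigenvalue $\lambda_{i_1}$. On the vertices in $X$ we have
$$
f=f(0)+\frac{f(1)-f(0)}{m}\,Ug,
$$
with $f(1)\neq f(0)$. Thus $i_1\geq w-1$, contradicting \eqref{eq:assume}.
\end{proof}

Call a set $A$ of $n-p$ points a \emph{flat} if every $w$-subset of $A$ is a codeword, and no codeword has exactly one or exactly two points outside $A$. By \eqref{eq:dense} and Lemma \ref{lem:onerow}, we have $n-p\geq\varepsilon n$.

\begin{lemma}\label{lem:flat}
A codeword with a balanced row is contained in a flat.
\end{lemma}
\begin{proof}
Let $R$ be a balanced row of a codeword, and let $B$ be the set of the $p$ points $v$ with $R+v\in C_1$. The row $R$ lies in $N-p=c_1$ codewords. So for $v\in B$, every codeword adjacent to $R+v$ contains $R$.

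Let $x$ be any codeword containing $R$. For $a\in R$ and $v\in B$, the vertex $x-a+v$ is adjacent to $R+v$ and does not contain $R$, so it lies in $C_1$. Thus the $wp$ vertices $x-a+v$ with $a\in x$ and $v\in B$ lie in $C_1$, and they are all the $b_0$ neighbours of $x$ in $C_1$. It follows that every row of $x$ is balanced, with the same set $B$.

Put $A=[n]\setminus B$. The Johnson graph on $A$ is connected, so repeating the argument shows that every row in $A$ is balanced with the set $B$, and that every vertex in $A$ is a codeword. A vertex with exactly one point in $B$ has level 1, and all codewords adjacent to it lie in $A$. A vertex with exactly two points in $B$ is adjacent to such a vertex, so it is not a codeword.
\end{proof}

In particular flats exist, because the rows in $H$ are balanced. If $w\in E(C)$, then every codeword lies in a flat. The next two lemmas remove this assumption on $E(C)$.

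\begin{lemma}\label{lem:p1}
If $w\notin E(C)$, then $p_1=p-o(n)$.
\end{lemma}
\begin{proof}
Let $A$ be a flat and $B$ its complement. Let $Z$ be a $(w-2)$-subset of $A$, and let $u\in B$. The set $A+u$ contains only vertices of levels $0$ and $1$, so the row $Z+u$ is balanced. This row lies in no codeword, so it lies in $p_1$ vertices of level 2, all of the form $Z+u+v$ with $v\in B-u$. For the other $p-1-p_1$ points $v\in B-u$, the vertex $Z+u+v$ has level 1.

Suppose that $p-1-p_1\geq\eta n$ along a subsequence, where $\eta>0$. By averaging, we can fix distinct $u,v\in B$ such that $Z+u+v\in C_1$ for a proportion at least $\eta$ of the sets $Z$.

Since $w\notin E(C)$, the map $UD=\mathcal A+wI$ is invertible on $W$. Take $f\in W$ with $UDf=\chi_C$, and put $g=Df$. On the union of $A$ with any two points of $B$, the function $\chi_C$ is the characteristic function of the vertices in $A$. The equation $Ug=\chi_C$ has a unique solution on this set. Solving it, we find that $g$ takes the value $\gamma_j$ on every row with $j\leq2$ points in $B$, where
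$$
\gamma_0=\frac1w,\qquad\gamma_1=-\frac1{w(w-1)},\qquad\gamma_2=\frac2{w(w-1)(w-2)}.
$$
On the other hand, if a row $R$ lies in exactly $s\geq1$ codewords, then
\begin{equation}\label{eq:row}
g(R)=sf(0)+(N-s)f(1).
\end{equation}

Let $G$ consist of the $(w-3)$-sets $S\subseteq A$ such that the row $S+u+v$ lies in a codeword. The down rows of a vertex $Z+u+v\in C_1$ are exactly the rows $S+u+v$ with $S\subseteq Z$ and $S\in G$. In particular $G$ is non-empty, so both $\gamma_0$ and $\gamma_2$ occur as values in \eqref{eq:row}. They are different because $w\geq4$. Hence $f(0)\neq f(1)$, and all the rows $S+u+v$ with $S\in G$ lie in the same number $s$ of codewords.

Therefore $Z$ contains $m=c_1/s$ members of $G$ if $Z+u+v$ has level 1, and none if it has level 2. In the first case, the rows $Z+u$ and $Z+v$ account for only $2p_1$ of the $b_1=(w-1)p_1$ neighbours of level 2. So one of the other $w-2$ rows is an up row, and $m\leq w-3$.

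The family $G$ has density at least $\eta/w$. Let $A_1,\dots,A_t$ be given by Lemma \ref{lem:partite} with $k=w-3$, and let $X$ be their union. Choose a member $S_0\subseteq X$ of $G$, and a point $y$ such that $S_0+u+v+y$ is a codeword. Then $y\in B$, because $A$ is a flat. On the $(w-3)$-subsets of $X$, define
$$
\psi(S)=\chi_C(S+u+v+y).
$$
This function is non-zero and supported on members of $G$, so it has degree $w-3$ by Lemma \ref{lem:degree}. But $\chi_C=Ug$ gives
$$
\psi(S)=3\gamma_2+\sum_{a\in S}g(S-a+u+v+y),
$$
which has degree at most $w-4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:allflat}
Every codeword is contained in a flat.
\end{lemma}
\begin{proof}
We may assume that $w\notin E(C)$. Let $x$ be a codeword. Form a bipartite graph by joining $a\in x$ to $v\notin x$ when $x-a+v\in C_1$. This graph has $wp$ edges, and we write $d$ for its degree function.

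Fix an edge $av$. Each of the $b_1$ neighbours of $x-a+v$ in $C_2$ has the form $x-a-a'+v+v'$. Its common neighbours with $x$ lie in $C_1$, so $a'v'$, $av'$ and $a'v$ are edges. Therefore
$$
b_1+d(a)\leq wp,\qquad b_1\leq(d(a)-1)(d(v)-1).
$$
By Lemmas \ref{lem:onerow} and \ref{lem:p1}, $b_1=(w-1)p-o(n)$. The first inequality gives $d(a)\leq p+o(n)$. Since $p\geq\varepsilon n$, the second then gives $d(v)\geq w-o(1)$, so $d(v)=w$.

Thus the edges form a complete bipartite graph between $x$ and a set of $p$ points. So the rows of $x$ are balanced, and Lemma \ref{lem:flat} applies.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\lim b_0/n>0$, then $C$ is of type (II).
\end{lemma}
\begin{proof}
Two distinct flats share at most $w-3$ points, since otherwise one would contain a codeword with one or two points outside the other. Flats have $q:=n-p\geq\varepsilon n$ points, so their number is bounded, and each flat has a point lying in no other flat. By Lemma \ref{lem:allflat}, a point in exactly $s$ flats lies in exactly $s\binom{q-1}{w-1}$ codewords. As $i_1\geq2$, the code is a 1-design. Hence the flats partition $[n]$, and there are at least two of them.

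The level of a vertex $x$ is now $w-\max_A|x\cap A|$, where $A$ runs over the flats. Suppose there are at least three flats, and put $h=\lfloor w/2\rfloor\geq2$.

If $w=2h$, vertices with profiles $(h,h,0)$ and $(h,h-1,1)$ both have level $h$. They have $2h(q-h)$ and $h(q-h)$ neighbours of level $h-1$, respectively.

If $w=2h+1$, vertices with profiles $(h+1,h,0)$ and $(h+1,h-1,1)$ both have level $h$. They have $(h+1)(n-2q)$ and $(h+1)(n-q-h)$ neighbours of level $h+1$, respectively.

In both cases the two numbers differ, contradicting complete regularity. So there are exactly two flats.
\end{proof}

\section{Classification for large $n$}\label{sec:class}

\subsection{Covering radius at least 2}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every $w\geq2$ there is an $n_0$ such that the following holds for all $n\geq n_0$. A code in $J(n,w)$ with covering radius at least $2$ is completely regular if and only if it is of one of the types (I)--(V), or is the opposite of such a code. If the covering radius is at least $3$, then the type is (I), (II) or (III).
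\end{thm}
\begin{proof}
By Section \ref{sec:known} all these codes are completely regular, and those of types (IV) and (V) have covering radius 2. Suppose that for infinitely many $n$ there is a completely regular code $C$ with $\rho\geq2$ that is not on the list. By Theorem \ref{thm:mey} we have $i_1\geq2$. If $i_1\geq w-1$, then $E(C)=\{w-1,w\}$, which is excluded by Corollary \ref{cor:top}. So these codes satisfy \eqref{eq:assume}. Lemmas \ref{lem:H}, \ref{lem:sparse} and \ref{lem:dense} now give a contradiction.
\end{proof}

In particular, the case $w=4$, $E(C)=\{2,3\}$ left open in \cite{MV} does not occur for large $n$, as the codes of types (II) and (III) in $J(n,4)$ have $E(C)=\{2,4\}$.

\begin{cor}\label{cor:error}
Let $w\geq3$ and let $n$ be sufficiently large. A code in $J(n,w)$ with at least two codewords and minimum distance at least $3$ is completely regular if and only if it is a Steiner system $S(w-2,w,n)$.
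\end{cor}
\begin{proof}
Such a Steiner system is the opposite of a code of type (V), by the example in Section \ref{sec:known} with $K=w$. This direction also follows from Delsarte \cite[Theorem 5.13]{D}.

Conversely, let $C$ be completely regular with minimum distance at least 3. Then $b_0=w(n-w)$ and $c_1=1$. If $\rho=1$, then $\lambda_{i_1}=\lambda_0-b_0-c_1=-1$, which is impossible for large $n$. So Theorem \ref{thm:main} applies. The codes of types (I)--(III) and their opposites have either a single codeword or minimum distance at most 2.

Hence $C$ or its opposite arises from a family $G$ as in Lemma \ref{lem:construct}. By the proof of that lemma, the family $G'$ of rows lying in a codeword is $G$ or its complement. Since $c_1=1$, a vertex of level 1 contains just one member of $G'$. This excludes type (IV), where it contains $2$ or $w-2$. So $G'$ is a non-empty $(w-2)$-design. Every $(w-2)$-set therefore lies in a codeword, which is unique because of the minimum distance.
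\end{proof}

\subsection{Covering radius 1}

To extend the bound on the strength to equitable 2-partitions, we use a divisibility argument and the following case of a theorem of Filmus \cite[Theorem 1.1]{F}. If $w\geq4$, then a $\{0,1\}$-valued function of degree at most 2 on $J(n,w)$ depends only on $x\cap J$, for some set $J$ whose size is bounded by an absolute constant.

\begin{thm}\label{thm:strength}
Let $w\geq2$ and let $n$ be sufficiently large. Let $C$ be a completely regular code in $J(n,w)$ such that neither $C$ nor its opposite is of type (I), (II) or (III). Then $C$ has covering radius at most $2$ and strength at least $w-3$.
\end{thm}
\begin{proof}
For $\rho\geq2$ this follows from Theorem \ref{thm:main} and Lemma \ref{lem:construct}. So let $\rho=1$ and $E(C)=\{i\}$. By Theorem \ref{thm:mey} we have $i\geq2$. Suppose that $i\leq w-3$.

The case $i=2$ was excluded by Vorob'ev \cite{V}. It also follows from the theorem of Filmus: all vertices of one of the two cells meet $J$, but this cell is a 1-design, so the average of $|x\cap J|$ over it is $w|J|/n<1$.

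Now let $i\geq3$. Put $M=b_0+c_1=i(n+1-i)$, so that $C$ has density $\delta=c_1/M$. Write $\chi_C(x)=\sum_{S\subseteq x,\,|S|=i}h(S)$. On any set of $2w$ points, $h$ is recovered from $\chi_C$ by a fixed rational matrix, by Lemma \ref{lem:basic} (compare \cite{F}). So $Kh$ is integer-valued for some positive integer $K$ depending only on $w$, and we may take $K$ divisible by $\binom wi$. The function $h_0=h-\delta/\binom wi$ lies in $V_i(i)$, and $KMh_0$ is integer-valued. Since $\|\chi_C-\delta\|^2=\delta(1-\delta)\binom nw$, Lemma \ref{lem:basic} gives
$$
K^2b_0c_1\binom nw=\binom{n-2i}{w-i}\,\|KMh_0\|^2.
$$

For $r=1,2,3$ put $m_r=n-w-i+r$. As $w-i\geq3$, each $m_r$ divides $(w-i)!\binom{n-2i}{w-i}$, and hence divides
$$
K^2b_0c_1\,n(n-1)\cdots(n-w+1).
$$
As $i\geq3$, the numbers $n,\dots,n-w+1$ are congruent modulo $m_r$ to the distinct integers $w+i-r,\dots,i-r+1$, all between $1$ and $2w$. So each $m_r$ divides $K^2(2w)!\,b_0c_1$. The least common multiple of $m_1,m_2,m_3$ is at least $m_1m_2m_3/2$, whereas $0<b_0c_1\leq w^2n^2$. This is impossible for large $n$.
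\end{proof}

Both bounds in Theorem \ref{thm:strength} are attained for infinitely many $n$ by the codes of Mogilnykh \cite{Mog} in $J(n,6)$. Table \ref{tab:summary} collects the results.

\begin{table}[ht!]
\centering
\begin{tabular}{c|c|c}
type & covering radius & strength\\
\hline
(I) & $\min(w,n-|A|)$ & $0$\\
(II), (III) & $\lfloor w/2\rfloor$ & $1$\\
(IV) & $2$ & $w-3$\\
(V) & $2$ & $w-2$\\
all others & $1$ & at least $w-3$
\end{tabular}
\caption{Completely regular codes in $J(n,w)$ for large $n$, up to opposites.}\label{tab:summary}
\end{table}

We have not classified the designs appearing in (IV) and (V), which include Steiner systems and regular two-graphs. Nor have we classified the codes in the last line of the table, which include the non-trivial simple $(w-1)$-designs \cite{M98}. We do not know whether, for some fixed $w\geq5$, covering radius 1 and strength exactly $w-3$ occur together for infinitely many $n$.

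\end{document}
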